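\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}

\title{\bf Global attraction to a radiation-like era\\ for any number of Scherk-Schwarz circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the flat cosmologies driven by the one-loop free energy of a superstring whose supersymmetry is broken along $n$ orthogonal circles. The analysis is analytic and holds for every $n\ge1$, every space-time dimension $d\ge3$ and all initial conditions. When the vacuum energy is positive, we prove that every expanding solution becomes radiation-like. When the circles carry identical R-charges, the outcome is fixed by the ratio $n_V/n_T\neq0$ of the boson-fermion excess to the number of massless states. Either {\em (i)} all expanding solutions converge to a unique radiation dominated solution with equal radii, or {\em (ii)} all circles decompactify, or {\em (iii)} all solutions collapse in finite time. The threshold between the first two behaviors is found exactly. For $n\ge2$, we show that the attractor is always unstable once the angles between the circles are allowed to vary. Finally, we bound the duration of any period of acceleration: in four dimensions it lasts less than $0.57$ $e$-folds.
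\end{abstract}

\section{Introduction}

Little is known about the state in which a string universe leaves its Hagedorn phase. Predictions for later epochs are therefore possible only if the subsequent evolution forgets this state. This question can be posed sharply when supersymmetry is broken by the Scherk-Schwarz mechanism, because the one-loop free energy is then a known function of the temperature $T$ and of the radii that set the supersymmetry breaking scale $M$ \cite{CKPT1,CKPT2}. For suitable spectra, the equations of motion in $d$ dimensions admit the
\begin{equation}
\label{RDS}
\mbox{\em Radiation Dominated Solution (RDS):}\qquad M\propto T\propto 1/a\propto t^{-2/d},
\end{equation}
where $a$ is the scale factor and the ratios of the radii are constant.

Bourliot, Kounnas and Partouche \cite{BKP} found that the RDS is an attractor, for $d=4$ and $n=1$ or $2$ Scherk-Schwarz circles. They reduced its linear stability to the positivity of certain coefficients, which they checked numerically, and they explored large deviations by simulation. The local analysis was extended to any $d$ and to a spectator radius, for $n=1$, in Ref.~\cite{BEKP}. Orbifolds with $\mathcal N=1$ supersymmetry and the decompactification of a single circle were treated in Ref.~\cite{EKP}, and the attractor was later used to generate dark matter masses \cite{CHP}. To our knowledge, attraction from arbitrary initial data has not been proved, even for $n=1$.

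In this paper we prove it for all $n$ and $d$. Our first result is that, for any R-charges giving a positive vacuum energy in the sense of Eq.~(\ref{pos}), every expanding solution approaches the power laws (\ref{RDS}). We then consider the models with the same charges on all circles, which include those simulated in Ref.~\cite{BKP}. Let $n_T$ be the number of massless states, $n_V$ the number of massless bosons minus that of massless fermions, and
\begin{equation}
\label{nustar}
\nu_*=\sum_{m\ {\rm even},\ m\neq0}|m|^{1-d-n}\Big/\sum_{m\ {\rm odd}}|m|^{1-d-n},
\end{equation}
where $m\in\Z^n$ is called even or odd according to the parity of $\sum_im_i$. We establish the following classification.
\begin{itemize}
\item {\bf\em Case (a):} $-1\le n_V/n_T\le-\nu_*$. There is no RDS. On every expanding solution, all $n$ radii diverge in units of the thermal length.
\item {\bf\em Case (b):} $-\nu_*<n_V/n_T<0$. The ratios of the radii to the thermal length have exactly one equilibrium, at which they are all equal. The corresponding RDS attracts every expanding solution.
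\item {\bf\em Case (c):} $0<n_V/n_T\le1$. On every solution, the Hubble parameter tends to $-\infty$ in finite time.
\end{itemize}
The last statement differs from what happens at $T=0$, where a negative potential admits ever-expanding solutions \cite{CFP}.

As in Ref.~\cite{BKP}, these results concern orthogonal circles. We show that this restriction cannot be removed: for every $n\ge2$, the RDS of {\em Case (b)} is unstable against the off-diagonal components of the internal metric. We also replace the asymptotic estimates of the $e$-fold number in Ref.~\cite{BKP} by a bound valid on all solutions.

The starting point is to view the system as an anisotropic universe in $d+n$ dimensions with a traceless source. Monotone functions for such universes are well known in general relativity \cite{CH,HU}, and the one we use is of this type. It does not suffice to prove convergence, since the associated potential flattens at large radii and its critical points are not known a priori. The main new ingredient is a comparison inequality between the forces acting on different circles. It yields the uniqueness of the RDS, the confinement of the trajectories and the off-diagonal instability.

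Section 2 sets up the equations and treats arbitrary charges. Section 3 proves the classification and the stability statements. Accelerated expansion is the subject of Section 4, and Section 5 collects the results and their limitations.

\section{Susy breaking on $n$ circles with arbitrary charges}

\subsection{General setup}

Fix $d\ge3$ and $n\ge1$, and define
\begin{equation}
D=d+n,\qquad N=D-1,\qquad \gamma=\frac{N-1}{2},\qquad \one=(1,\dots,1).
\end{equation}
Let $R_0$ be the radius of the Euclidean time circle, $R_1,\dots,R_n$ those of the Scherk-Schwarz circles, and $x_i=R_i/R_0$. The supersymmetric parent model has $n_T$ massless boson-fermion pairs. In the $I$-th pair, the boson is periodic or antiperiodic on each circle according to a vector $Q_I\in\{0,1\}^n$, and the fermion according to $\bar Q_I=\one-Q_I$. We assume that at least one state is periodic on all circles, as the graviton is. The pressure is
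\begin{equation}
\label{psi}
P=T^d\,x_1\cdots x_n\,\psi(x),\qquad
\psi=\frac{\Gamma(D/2)}{\pi^{D/2}}\sum_{(m_0,m)\neq0}\frac{c(m_0,m)}{\big(m_0^2+\sum_im_i^2x_i^2\big)^{D/2}},
\end{equation}
where the sum runs over $\Z\times\Z^n$ and
\begin{equation}
c(m_0,m)=\frac{1-(-1)^{m_0+\sum_im_i}}{2}\,\sum_I(-1)^{Q_I\cdot m}.
\end{equation}
This is the sum over images for the $n_T$ pairs in $D$ dimensions. It coincides with the one-loop string results of Refs.~\cite{CKPT1,BEKP} for $n=1$ and of Ref.~\cite{CKPT2} for $n=2$, which hold up to terms exponentially small in the radii. We take it as the definition of the models.

Denote by $L_i$ the circumferences of the circles in the $D$-dimensional Einstein frame, and by $\phi_\bot$ the normalized $D$-dimensional dilaton. The action is
\begin{equation}
\label{action}
S=\int d^dx\sqrt{-g}\left[\frac R2-\frac12\sum_i(\partial\ln L_i)^2-\frac{\big(\sum_i\partial\ln L_i\big)^2}{2(d-2)}-\frac12(\partial\phi_\bot)^2+P\right].
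\end{equation}
With $\Omega=(L_1\cdots L_n)^{1/(d-2)}$, one has $x_i=\Omega L_iT$ and $M=T\,(x_1\cdots x_n)^{-1/n}$. For $d=4$ and $n=1,2$, this is the system of Ref.~\cite{BKP}.

We consider spatially flat, homogeneous and isotropic solutions with $T>0$. They satisfy
\begin{equation}
\label{Fried}
\frac{(d-1)(d-2)}2H^2=\K+\rho,\qquad (d-2)\dot H=-(2\K+\rho+P),
\end{equation}
where $H=\dot a/a$, $\K\ge0$ is the kinetic energy of the scalars and $\rho=T\partial_TP-P$. Let us write
\begin{equation}
\partial_TP=T^{d-1}s(x),\qquad \bar s=\frac{s}{x_1\cdots x_n},\qquad \rho=T^dx_1\cdots x_n\,\ve(x),\qquad f_i=x_i\frac{\partial\psi}{\partial x_i}.
\end{equation}
Eq.~(\ref{psi}) then gives
\begin{equation}
\label{trace}
\ve=\bar s-\psi=N\psi+\sum_if_i .
\end{equation}
As usual, the conservation of energy and the scalar equations imply that the entropy is constant,
\begin{equation}
\label{entropy}
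(aT)^{d-1}s(x)=\cS .
\end{equation}

\subsection{Bounds on the thermal sources}
\label{bounds}

We write $\lesssim$ for an inequality valid up to a positive constant that depends only on the model, and $\asymp$ when it holds in both directions. Set
\[
X=\max(1,1/x_{\min}),\qquad x_{\min}=\min_ix_i .
\]
Since $D>n+1$, the sum (\ref{psi}) converges absolutely. Bounding it term by term shows that $\psi$ and each of its derivatives with respect to the $\ln x_i$ are $O(X^D)$.

To control the entropy, we use the functions
\[
\theta_3(v)=\sum_{j\in\Z}e^{-\pi j^2v},\qquad
\theta_4(v)=\sum_{j\in\Z}(-1)^je^{-\pi j^2v}=\prod_{j\ge1}(1-e^{-2\pi jv})(1-e^{-(2j-1)\pi v})^2 .
\]
These expressions show that $\theta_3'<0<\theta_4'$. We have
\begin{equation}
\label{schwinger}
\psi=\int_0^\infty du\,u^{D/2-1}\sum_{m_0,m}c(m_0,m)\,e^{-\pi u(m_0^2+\sum_im_i^2x_i^2)} .
\end{equation}
The terms with $m_0=0$, denoted $\psi_{\rm vac}$, give the part of $P$ that is independent of $T$. A Poisson resummation over $m$ brings the remainder to the form
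\begin{equation}
P_{\rm th}=\frac{T^d}2\sum_I\int_0^\infty du\,u^{d/2-1}\Big[(\theta_3(u)-1)K_{Q_I}+(1-\theta_4(u))K_{\bar Q_I}\Big],
\end{equation}
where $K_Q=\prod_k\sum_{j\in\Z+Q_k/2}e^{-\pi j^2/(ux_k^2)}$. Differentiating with respect to $T$ at fixed $uT^2$, we obtain
\begin{equation}
s=\sum_I\int_0^\infty du\,u^{d/2}\Big[-\theta_3'(u)K_{Q_I}+\theta_4'(u)K_{\bar Q_I}\Big].
\end{equation}
Every term is positive and increases with each $x_k$. Moreover $K_Q\le K_0\asymp\prod_k\max(1,\sqrt u\,x_k)$, and $K_0$ occurs at least once. Hence
\begin{equation}
\label{sbound}
\frac{\partial s}{\partial x_k}\ge0,\qquad s\asymp\prod_k\max(1,x_k),\qquad 1\lesssim\bar s\lesssim X^n .
\end{equation}
Integrating $\partial_TP$ from $T=0$ and using the monotonicity of $s$ gives $P_{\rm th}\le T^ds/d$. Therefore
\[
\ve\ge(1-1/d)\,\bar s-\psi_{\rm vac}.
\]

We say that a model has {\em positive vacuum energy} if
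\begin{equation}
\label{pos}
-\psi_{\rm vac}\gtrsim x_{\min}^{-D}.
\end{equation}
This holds whenever $c(0,m)<0$ for all odd $m$. In the notation of Ref.~\cite{BKP}, this means $n_V<0$ for $n=1$, and $n_{010},n_{001}<0$ for $n=2$. Under condition (\ref{pos}), the above bounds combine into
\begin{equation}
\label{ebound}
\ve\asymp X^D .
\end{equation}

\subsection{Gravity-moduli equations in $D$ dimensions}

The action (\ref{action}) is the reduction of $D$-dimensional gravity with a free scalar $\phi_\bot$, on the metric $\Omega^{-2}ds^2+\sum_iL_i^2dz_i^2$. In this frame, the scale factor is $\hat a=a/\Omega$, the temperature is $\hat T=\Omega T$ and the energy density is $\hat T^D\ve$. The pressure is $\hat T^D\psi$ along the $d-1$ large directions and $\hat T^D(\psi+f_i)$ along the $i$-th circle. By Eq.~(\ref{trace}), this source is traceless.

We introduce the variables
\begin{equation}
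b=\ln\hat a,\qquad y_i=\ln\frac{L_i}{\hat a},\qquad e^{N\tau}=\hat a^{d-1}L_1\cdots L_n,\qquad d\zeta=\frac{dt}{a^{d-1}},
\end{equation}
in terms of which $\lambda=\ln a$ is given by
\begin{equation}
\label{lambda}
(d-2)\lambda=N\tau-b=(N-1)b+\sum_iy_i=(N-1)\tau+\frac1N\sum_iy_i .
\end{equation}
For a traceless source, the spatial Einstein equations state that the second $\zeta$-derivative of the logarithm of each scale factor equals $e^{2N\tau}$ times the corresponding pressure. Thus
\begin{equation}
\label{eom}
\partial_\zeta^2b=\Lambda\psi,\qquad \partial_\zeta^2y_i=\Lambda f_i,\qquad N\partial_\zeta^2\tau=\Lambda\ve,\qquad\partial_\zeta^2\phi_\bot=0,
\end{equation}
where, by Eq.~(\ref{entropy}),
\begin{equation}
\label{Lambda}
\Lambda=e^{2N\tau}\hat T^D=(\cS/\bar s)^{D/N}e^{2\gamma\tau}.
\end{equation}
The Hamiltonian constraint reads
\begin{equation}
\label{constraint}
N(N-1)(\partial_\zeta\tau)^2=2\Lambda\ve+\|\partial_\zeta y\|^2+(\partial_\zeta\phi_\bot)^2,\qquad \|v\|^2=\sum_iv_i^2-\frac1N\Big(\sum_iv_i\Big)^2 .
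\end{equation}
The form $\|v\|^2$ is positive definite because $n<N$. More precisely, the Cauchy-Schwarz inequality gives
\begin{equation}
\label{CS}
\Big(\sum_iv_i\Big)^2\le\frac{nN}{d-1}\,\|v\|^2\le\frac{N(N-1)}2\,\|v\|^2 .
\end{equation}

The system is closed by Eq.~(\ref{entropy}), which can be written as
\begin{equation}
\label{yx}
y_i=\ln x_i+\frac1{d-1}\ln\frac{s(x)}{\cS}.
\end{equation}
This relation is invertible. Indeed, the differences $y_i-y_j$ fix $x$ up to a common factor, and by Eq.~(\ref{sbound}) $y_1$ increases from $-\infty$ to $+\infty$ with this factor. The Jacobian matrices are
\begin{equation}
\label{jac}
\frac{\partial y_i}{\partial\ln x_j}=\delta_{ij}+\sigma_j,\qquad
\frac{\partial\ln x_i}{\partial y_j}=\delta_{ij}-\frac{\sigma_j}{1+\sum_k\sigma_k},\qquad
\sigma_j=\frac1{d-1}\frac{\partial\ln s}{\partial\ln x_j}\ge0 .
\end{equation}
In particular, the second one is uniformly bounded. An RDS has constant $x$, hence constant $y$, and must therefore sit at a common zero of the forces $f_i$.

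\subsection{Attraction to a radiation-like era}
\label{general}

Suppose that the vacuum energy is positive, and consider any solution with $H>0$ at some instant. Since $\ve>0$, the constraint prevents $\partial_\zeta\tau$ from vanishing. Together with Eq.~(\ref{CS}), it gives $|\sum_i\partial_\zeta y_i|<N(N-1)|\partial_\zeta\tau|$. By Eq.~(\ref{lambda}), $\partial_\zeta\tau$ then has the sign of $H$. We may thus use $\tau$ as time, and we denote $\tau$-derivatives by primes. Define
\begin{equation}
\Sigma^2=\frac{\|y'\|^2+\phi_\bot'^2}{N(N-1)},\qquad G_i=\frac{Nf_i}{\ve},\qquad W=e^{-2\gamma\tau}(\partial_\zeta\tau)^2 .
\end{equation}
Eqs.~(\ref{eom})--(\ref{constraint}) become
\begin{gather}
\label{system}
y_i''=\gamma(1-\Sigma^2)(G_i-y_i'),\qquad \phi_\bot''=-\gamma(1-\Sigma^2)\phi_\bot',\\
\label{lyap}
W'=-2\gamma\,\Sigma^2W,\qquad (1-\Sigma^2)\,W=U(x):=\frac{2\,\cS^{D/N}}{N(N-1)}\,\frac{\ve}{\bar s^{D/N}} .
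\end{gather}
The first equation in (\ref{lyap}) shows that $W$ never exceeds its initial value $W_0$. On the other hand, Eqs.~(\ref{sbound}) and (\ref{ebound}) provide a constant $C>0$ such that
\begin{equation}
\label{chain}
C\le C\,X^{D(d-1)/N}\le U\le W\le W_0 .
\end{equation}
It follows that $1-\Sigma^2\ge C/W_0$. The velocities are then bounded and the solution exists for all later $\tau$. It also follows that $X$ is bounded, and that $W$ has a limit $W_\infty>0$, so that
\begin{equation}
\label{integrable}
\int^\infty\Sigma^2\,d\tau<\infty .
\end{equation}

We now use Barbalat's lemma: if a function has a finite limit and a bounded second derivative, its first derivative tends to zero. By Eq.~(\ref{ebound}), the $G_i$ and their derivatives with respect to $\ln x$ are bounded. Eqs.~(\ref{system}) and (\ref{jac}) then show successively that $y''$, $\phi_\bot''$, $(\Sigma^2)'$, $G'$ and $y'''$ are bounded. Applying the lemma first to $\ln W$ and then to $y_i'$, we find
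\begin{equation}
\label{limits}
\Sigma^2\to0,\qquad y_i'\to0,\qquad y_i''\to0,\qquad f_i\to0\qquad\mbox{as }\tau\to\infty .
\end{equation}
The last limit follows from Eq.~(\ref{system}) and the boundedness of $\ve$.

It remains to translate these limits to $d$ dimensions. Eq.~(\ref{lambda}) gives $\lambda'\to2\gamma/(d-2)$ and $\lambda''\to0$, while Eq.~(\ref{jac}) gives $(\ln x_i)'\to0$. Hence the derivatives of $\ln(aT)=\ln x_i-y_i$ and of $\ln(M/T)$ tend to zero. From $H=a^{1-d}\partial_\zeta\lambda$ we get
\begin{equation}
\label{Ha}
H\,a^{d/2}=\lambda'\,\sqrt W\,\exp\Big(-\frac1{2N}\sum_iy_i\Big),
\end{equation}
whose logarithmic derivative also tends to zero. Thus $d(1/H)/dt\to d/2$, and $t=\int d\lambda/H$ diverges. Finally, $\phi_\bot'\propto e^{-\gamma\tau}/\sqrt W$ is integrable. We have proved the following.

\medskip\noindent
{\em If the vacuum energy is positive, every solution that expands at one instant expands for all later times. As $t\to\infty$, $\phi_\bot$ converges and}
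\begin{equation}
\label{radlike}
tH\to\frac2d,\qquad \frac{d\ln T}{d\ln a}\to-1,\qquad\frac{d\ln M}{d\ln a}\to-1 .
\end{equation}

This does not yet say whether the $x_i$ converge or drift slowly to infinity. The answer requires the signs of the forces.

\section{Susy breaking with identical charges on the $n$ circles}

From now on, and until Section 4, each $Q_I$ is either $0$ or $\one$. Then $c=n_T$ for $m_0$ odd and $m$ even, $c=n_V$ for $m_0$ even and $m$ odd, and $c=0$ otherwise. We set
\begin{equation}
\nu=-n_V/n_T\in[-1,1].
\end{equation}
If $\nu\le0$, all coefficients are non-negative, so that $f_i<0$ and there is no RDS. We return to $\nu<0$ in Section~\ref{crunch}. Until then we assume $\nu>0$, in which case condition (\ref{pos}) holds.

\subsection{A comparison inequality for the forces}

We need three functions of $v>0$,
\begin{equation}
r=\frac{\theta_4}{\theta_3},\qquad q=-\frac{\theta_4'}{\theta_3'},\qquad \ell=-\frac{v\,\theta_3'}{\theta_3}.
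\end{equation}
They are positive, $r$ and $q$ are smaller than 1, and $r'>0$. The function $\ell$ is bounded, and it is decreasing by Theorem 2.3 of Faulhuber and Steinerberger \cite{FS}, according to which $v\theta_3'/\theta_3$ increases on $(0,\infty)$. Let us show that $q$ is increasing.

$\bullet$ For $v\le1/4$, write $\theta_4=\sum_{j\in\Z+1/2}v^{-1/2}e^{-\pi j^2/v}$. The second derivative of each term is $v^{-5/2}e^{-h}(h^2-3h+3/4)$ with $h=\pi j^2/v\ge\pi$, which is positive. So $\theta_4'$ increases, while $-\theta_3'$ decreases.

$\bullet$ For $v\ge1/4$, write $q=(S_o-S_e)/(S_o+S_e)$, where $S_o$ and $S_e$ are the sums of $j^2e^{-\pi(j^2-4)v}$ over the positive odd and even integers. The sum $S_e$ decreases. The sum $S_o$ increases, since
\[
S_o'=\pi e^{3\pi v}\Big[3-\sum_{j=3,5,\dots}j^2(j^2-4)\,e^{-\pi(j^2-1)v}\Big]
\]
and the series is at most $45e^{-2\pi}+525e^{-6\pi}+\dots<1$.

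\medskip
We now apply these facts to the forces. Define
\[
E=\frac{\theta_3(u)+\theta_4(u)}2,\qquad w=\frac{1-r(u)}{1+r(u)},\qquad \Theta_{3,4}=\prod_k\theta_{3,4}(ux_k^2).
\]
In Eq.~(\ref{schwinger}), the sums over even and odd $m_0$ give $E$ and $wE$, and those over even and odd $m$ give $(\Theta_3\pm\Theta_4)/2$. Therefore
\begin{equation}
\psi=\frac{n_T}2\int_0^\infty du\,u^{D/2-1}E\,\big[(w-\nu)\Theta_3+(w+\nu)\Theta_4\big].
\end{equation}
Setting $g_i=q(ux_i^2)\prod_{k\neq i}r(ux_k^2)$, we have
\[
\frac{\partial\Theta_3}{\partial\ln x_i}=-2\ell(ux_i^2)\,\Theta_3,\qquad
\frac{\partial\Theta_4}{\partial\ln x_i}=2\ell(ux_i^2)\,g_i\,\Theta_3 .
\]
The force is thus an integral $f_i=\int\beta_i\,d\mu_i$, where
\begin{equation}
\label{measure}
\beta_i=\nu(1+g_i)-w(1-g_i),\qquad d\mu_i=n_T\,u^{D/2-1}E\,\Theta_3\,\ell(ux_i^2)\,du .
\end{equation}
The measure $\mu_i$ is positive. Its total mass $|\mu_i|$ is finite, since the density is $O(u^{(d-3)/2})$ at small $u$ and decays exponentially at large $u$. The function $\beta_i$ increases with $g_i$ and decreases with $w$. It is therefore an increasing function of $u$, and its derivative with respect to $x_k$ is positive for $k\neq i$.

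Consider the average $\bar f_i=f_i/|\mu_i|=\langle\beta_i\rangle$, which has the sign of $f_i$. For $k\neq i$,
\[
\frac{\partial\bar f_i}{\partial\ln x_k}=\Big\langle\frac{\partial\beta_i}{\partial\ln x_k}\Big\rangle-2\Big[\langle\ell(ux_k^2)\,\beta_i\rangle-\langle\ell(ux_k^2)\rangle\langle\beta_i\rangle\Big].
\]
The first term is positive. The bracket is the covariance of a decreasing and an increasing function of $u$, which is non-positive by Chebyshev's inequality. We conclude that
\begin{equation}
\label{comp}
\frac{\partial\bar f_i}{\partial x_k}>0\qquad\mbox{for all }x\mbox{ and all }k\neq i .
\end{equation}
In words, a circle that is pushed to grow is still pushed to grow when the other circles are enlarged.

\subsection{Classification of the models}
\label{classi}

Consider a ray $x=\kappa\eta$, where $\eta$ has positive entries, and write $|m|_\eta^2=\sum_km_k^2\eta_k^2$. We differentiate Eq.~(\ref{schwinger}), Poisson resum over $m_0$ and set $u=v/\kappa^2$. The result is
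\begin{equation}
\label{ray}
\kappa^Nf_i(\kappa\eta)=\pi n_T\big[\nu J_i^o(\kappa)-J_i^e(\kappa)\big],
\end{equation}
where
\begin{align*}
J_i^o&=\int_0^\infty dv\,v^{N/2}\,\theta_3\Big(\frac{\kappa^2}{4v}\Big)\sum_{m\ \rm odd}m_i^2\eta_i^2\,e^{-\pi v|m|_\eta^2},\\
J_i^e&=\int_0^\infty dv\,v^{N/2}\,\theta_4\Big(\frac{\kappa^2}{4v}\Big)\sum_{m\ \rm even}m_i^2\eta_i^2\,e^{-\pi v|m|_\eta^2}.
\end{align*}
Since $\theta_3'<0<\theta_4'$, the right-hand side of Eq.~(\ref{ray}) has a strictly negative $\kappa$-derivative. It is positive at small $\kappa$, where $J_i^e\to0$. As $\kappa\to\infty$, both theta functions tend monotonically to 1, so its limit has the sign of $\nu-\nu_i(\eta)$, with
\begin{equation}
\nu_i(\eta)=\sum_{m\ {\rm even},\ m\neq0}\frac{m_i^2}{|m|_\eta^{N+2}}\Big/\sum_{m\ \rm odd}\frac{m_i^2}{|m|_\eta^{N+2}} .
\end{equation}
This function of $\eta$ is continuous. At $\eta=\one$ we may replace $m_i^2$ by $|m|^2/n$, which gives $\nu_i(\one)=\nu_*$, the number defined in Eq.~(\ref{nustar}). Along the diagonal there are thus two possibilities.
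\begin{itemize}
\item In {\em Case (a)}, $\nu\ge\nu_*$, the force $f_i(\kappa\one)$ is positive for all $\kappa$.
\item In {\em Case (b)}, $0<\nu<\nu_*$, it has a single and simple zero $\kappa=x_c$. It is positive below $x_c$ and negative above.
\end{itemize}

There are no other equilibria. Suppose that all forces vanish at $x$. Applying inequality (\ref{comp}) to the smallest and to the largest circle, we get
\[
f_1(x_{\min}\one)\le0\le f_1(x_{\max}\one).
\]
This is impossible in {\em Case (a)}. In {\em Case (b)}, it requires $x_{\min}\ge x_c\ge x_{\max}$, that is $x=x_c\one$. Conversely, $x\equiv x_c\one$ with constant $\phi_\bot$ solves Eq.~(\ref{system}), and it has the form (\ref{RDS}) by Eqs.~(\ref{entropy}) and (\ref{Ha}).

The threshold obeys $0<\nu_*<1$, because the numerator of (\ref{nustar}) minus its denominator is a positive multiple of a Mellin transform of $\theta_4^n-1<0$. It is elementary in three cases:
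\begin{equation}
\nu_*=\frac1{2^d-1}\quad(n=1),\qquad \frac1{2^{(d+1)/2}-1}\quad(n=2),\qquad\frac3{2^{(d+3)/2}-1}\quad(n=4).
\end{equation}
To obtain the last two, note that $m$ has the parity of $|m|^2$. By Jacobi's formulas, for $k$ odd and $j\ge1$, the integer $2^jk$ has as many representations as $k$ as a sum of two squares, and three times as many as a sum of four squares. For $d=4$ we recover the bound $-1/15$ of Ref.~\cite{BKP}, and we identify the value $-0.215$ quoted there for $n=2$ as $-1/(4\sqrt2-1)$.

\subsection{Local stability and the off-diagonal moduli}

In {\em Case (b)}, let $\psi_{ij}=\partial f_i/\partial\ln x_j$ be evaluated at $x_c\one$. By symmetry, its diagonal entries all equal $\psi_{11}$ and the others all equal $\psi_{12}$. The simplicity of the zero $x_c$, and inequality (\ref{comp}) when $n\ge2$, give
\begin{equation}
\label{hess}
\psi_{11}+(n-1)\psi_{12}<0,\qquad\psi_{12}>0 .
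\end{equation}
At this point $\psi=\ve/N>0$. We linearize Eq.~(\ref{system}) with the help of Eq.~(\ref{jac}). The mode along $\one$ and the $n-1$ modes orthogonal to it obey $\delta y''+\gamma\,\delta y'+\gamma\,\omega\,\delta y=0$, where $\omega$ takes respectively the values
\begin{equation}
\omega_0=-\frac{\psi_{11}+(n-1)\psi_{12}}{(1+n\sigma_1)\,\psi},\qquad \omega_1=\frac{\psi_{12}-\psi_{11}}{\psi}.
\end{equation}
Both are positive by Eq.~(\ref{hess}). All these modes therefore decay as powers of $a$, and so does $\phi_\bot'$. For $d=4$ and $n\le2$, the ratios $\omega_0/\gamma$ and $\omega_1/\gamma$ are the coefficients $\xi$ and $\Xi$ whose positivity was observed numerically in Ref.~\cite{BKP}.

The inequality $\psi_{12}>0$ has the opposite effect on the angles. Take $n\ge2$ and give the internal metric a small off-diagonal entry $\vartheta L_1L_2$. This adds $2\vartheta\,m_1m_2x_1x_2$ to the squared length in Eq.~(\ref{psi}). The symmetry $m_1\to-m_1$ makes the free energy even in $\vartheta$, so that $\vartheta$ decouples from the other perturbations at linear order. Term by term,
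\[
\frac{\partial^2\psi}{\partial\vartheta^2}\Big|_{\vartheta=0}=\frac{\partial^2\psi}{\partial\ln x_1\,\partial\ln x_2}=\psi_{12}.
\]
The kinetic term is $-\frac14(\partial\vartheta)^2$, which leads to $\partial_\zeta^2\vartheta=2\Lambda\psi_{12}\vartheta$. On the RDS this becomes
\begin{equation}
\vartheta''+\gamma\,\vartheta'-2\gamma\,\frac{\psi_{12}}{\psi}\,\vartheta=0,
\end{equation}
which has a growing solution. {\em For every $n\ge2$, and throughout Case (b), the RDS is unstable against each off-diagonal component of the internal metric.} The choice $\vartheta\equiv0$ remains a consistent truncation, and we keep it in what follows.

\subsection{Global attraction in Case (b)}
\label{global}

Take any expanding solution. We know from Section~\ref{general} that the $x_i$ are bounded away from zero and that the forces tend to zero. Since the forces also vanish at large radii, we must exclude a slow drift to infinity.

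We first show that a large circle is pulled back whenever it is nearly the largest one. Let $\eta$ have $j$-th entry 1 and all other entries $e^\delta$. As $\nu<\nu_*$, we can choose $\delta>0$ so small that $\nu<\nu_j(\eta)$. By Eq.~(\ref{ray}), there is then an $x_+$ such that $f_j(\kappa\eta)<0$ for $\kappa\ge x_+$. By symmetry, $\delta$ and $x_+$ do not depend on $j$. Inequality (\ref{comp}) allows us to shrink the other circles without changing this sign, so that
\begin{equation}
\label{pull}
x_j\ge x_+\quad\mbox{and}\quad x_k\le e^\delta x_j\ \mbox{ for all }k\qquad\Longrightarrow\qquad f_j(x)<0 .
\end{equation}

The equations of motion are of second order, so a maximum principle cannot be applied to the $y_i$ themselves. We apply it to
\begin{equation}
Y_i=y_i+\frac{y_i'}{\gamma}+\int_\tau^\infty\Sigma^2\,y_i'\,d\tilde\tau .
\end{equation}
The integral converges by Eq.~(\ref{integrable}). Eqs.~(\ref{system}) and (\ref{limits}) give
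\begin{equation}
Y_i'=(1-\Sigma^2)\,G_i,\qquad Y_i-y_i\to0 .
\end{equation}
Choose $\tau_0$ such that $|Y_i-y_i|\le\delta/2$ for all $i$ and all $\tau\ge\tau_0$. At such a time, let $j$ be any index for which $Y_j$ is maximal. Then $y_k\le y_j+\delta$, that is $x_k\le e^\delta x_j$, for all $k$. If $x_j<x_+$, Eqs.~(\ref{yx}) and (\ref{sbound}) imply
\[
Y_j\le Y_+:=\ln x_++\frac1{d-1}\ln\frac{s(e^\delta x_+\one)}{\cS}+\frac\delta2 .
\]
Consequently, whenever $\max_iY_i>Y_+$, every maximal index satisfies the conditions in (\ref{pull}) and has $Y_j'<0$. The maximum can therefore never exceed the larger of $Y_+$ and its value at $\tau_0$.

The $y_i$ are thus bounded above, and so are the $x_i$ because $s\gtrsim1$. The trajectory $x(\tau)$ stays in a compact subset of $(0,\infty)^n$. By Eq.~(\ref{limits}), each of its limit points is a zero of all the forces, and $x_c\one$ is the only one. Using Eqs.~(\ref{entropy}) and (\ref{Ha}), we arrive at our main result.

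\medskip\noindent
{\em In Case (b), every expanding solution satisfies $R_i/R_0\to x_c$ for all $i$. The quantities $aT$, $aM$ and $a\,t^{-2/d}$ tend to finite positive limits.}
\medskip

The same proof applies to the $\mathcal N=1$ and $\mathcal N=2$ orbifolds of Ref.~\cite{EKP} in which the Scherk-Schwarz circle is twisted. They have $d=4$ and $n=1$, and their pressure contains an extra term $\tilde c\,T^4$ with $\tilde c>0$. This adds $\tilde c/x$ to $\psi$ and a positive constant to $s$, which leaves the bounds of Section~\ref{bounds} unchanged. The right-hand side of Eq.~(\ref{ray}), with $\eta=1$, acquires the term $-\tilde c\,\kappa^3$. It then decreases from positive values to $-\infty$ for every $\nu>0$, so that the zero is unique and property (\ref{pull}) holds. In these models, the RDS attracts all expanding solutions for every $n_V<0$.

\subsection{Decompactification in Case (a)}

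Take again any expanding solution. Suppose that $x_{\min}$ stays bounded along a sequence of times $\tau\to\infty$. By Eq.~(\ref{chain}), it then stays in a compact subinterval of $(0,\infty)$. Let $i$ label the smallest circle. Inequality (\ref{comp}), together with $E\ge1$ and $\Theta_3\ge1$ in Eq.~(\ref{measure}), gives
\begin{equation}
f_i(x)=|\mu_i|\,\bar f_i(x)\ge n_T\,\bar f_i(x_{\min}\one)\int_0^\infty du\,u^{D/2-1}\,\ell(ux_{\min}^2).
\end{equation}
In {\em Case (a)}, the right-hand side is a continuous and positive function of $x_{\min}$. It is thus bounded away from zero along the sequence, which contradicts Eq.~(\ref{limits}).

\medskip\noindent
{\em In Case (a), including $\nu=\nu_*$, every expanding solution satisfies $R_i/R_0\to\infty$ for all $i$.}
\medskip

Partial decompactification therefore never occurs. The function $\psi$ tends to the Stefan-Boltzmann constant of the gas in $D$ dimensions, and $y_i'\to0$ means that all $D-1$ spatial directions asymptotically expand at the same rate.

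\subsection{Big Crunch in Case (c)}
\label{crunch}

Let $n_V>0$. All terms in Eq.~(\ref{psi}) are then non-negative, and keeping those with $m_0^2+|m|^2=1$ gives $\psi\gtrsim X^D$. With Eqs.~(\ref{sbound}) and (\ref{Lambda}), we have
\begin{equation}
\label{cbounds}
P>0,\qquad \partial_\zeta^2y_i<0,\qquad\partial_\zeta^2b\ge C\,e^{2\gamma\tau}.
\end{equation}
Here and below, $C$ stands for positive constants that may depend on the solution.

A solution cannot end at a finite $t$ while $H$ stays bounded. Indeed, since $\rho+P>0$, the second equation in (\ref{Fried}) would bound $\int\K\,dt$, and hence the scalars. The quantity $\ln a$ would be bounded too, and with it $y$, $\ln x$ and $\rho$. The first equation would then bound the velocities, so the solution could be continued.

Eqs.~(\ref{Fried}) and $P>0$ also give $\dot H\le-(d-1)H^2/2$. Once $H$ is negative, it must therefore reach $-\infty$ in finite time. It remains to exclude that $H\ge0$ at all later times, in which case $t$ is unbounded. We assume this and show that both $\zeta$ and $a$ are bounded above.

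\medskip
{\em i) The range of $\zeta$ is bounded.} Suppose first that $\partial_\zeta\tau<0$ at some time. Since $\lambda$ does not decrease, Eq.~(\ref{lambda}) requires $\sum_i\partial_\zeta y_i\ge N(N-1)|\partial_\zeta\tau|$. By Eq.~(\ref{CS}), $\|\partial_\zeta y\|^2\ge2N(N-1)(\partial_\zeta\tau)^2$. The constraint and Eq.~(\ref{eom}) then give
\[
\partial_\zeta^2\tau\le-\gamma\,(\partial_\zeta\tau)^2 .
\]
Hence $\partial_\zeta\tau$ stays negative, and this inequality can hold only on a bounded interval of $\zeta$.

Suppose instead that $\partial_\zeta\tau\ge0$ throughout and that $\zeta$ is unbounded. Then $\partial_\zeta^2b\ge C$, so that $\partial_\zeta b$ becomes positive and $b\to\infty$. Eq.~(\ref{lambda}) shows that $N\tau-b$ is bounded below, whence $\partial_\zeta^2b\ge Ce^{2\gamma b/N}$. Multiplying by $\partial_\zeta b$ and integrating, we get $\partial_\zeta b\ge Ce^{\gamma b/N}$ for large $b$. Then $b$ diverges at finite $\zeta$, a contradiction.

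\medskip
{\em ii) The scale factor is bounded.} Each $y_i$ is concave on a bounded interval of $\zeta$, so it has a limit in $[-\infty,\infty)$.

If all these limits are finite, $x$ stays in a compact set, on which $f_1\le-C\psi$. Then $y_1+Cb$ is concave, hence bounded above. So is $b$, and by Eq.~(\ref{lambda}) so is $\lambda$.

If some $y_i\to-\infty$, then $X\to\infty$ by Eq.~(\ref{yx}). Now
\[
(d-2)\,\partial_\zeta^2\lambda=\Lambda(\ve-\psi)=\Lambda(\bar s-2\psi),
\]
which is eventually negative because $\bar s\lesssim X^n$ and $\psi\gtrsim X^D$. Thus $\lambda$ is eventually concave, and again bounded above.

\medskip
It follows that $t=\int a^{d-1}d\zeta$ is bounded, contrary to our assumption.

\medskip\noindent
{\em In Case (c), every solution with $T>0$ satisfies $H\to-\infty$ at a finite future time.}

\section{How long can the expansion accelerate?}

By Section~\ref{general}, $\epsilon_H=-\dot H/H^2$ tends to $d/2>1$ when the vacuum energy is positive, so acceleration can only be transient. We now bound the length of each such period. We use only $\rho+P\ge0$ and the fact that $P$ is homogeneous of degree $d$ in $(T,M)$. The result therefore holds for arbitrary charges, and for the orbifolds of Section~\ref{global}. The idea of integrating a differential inequality for the internal volume is borrowed from Wesley \cite{Wesley}, who based it on the null energy condition in higher dimensions.

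In the action (\ref{action}), one has $\ln M=\alpha\phi$, where $\phi$ is canonically normalized and orthogonal to the ratios of the radii. We define
\begin{equation}
A=(d-2)\,\alpha^2=1+\frac{d-2}n,\qquad B=\sqrt{(d-1)A-1},\qquad \chi=\frac{d\ln M}{d\lambda},\qquad k=\frac{\K}{H^2}.
\end{equation}
Homogeneity gives $\ddot\phi+(d-1)H\dot\phi=\alpha\,[(d-1)P-\rho]$. Eliminating $\rho$ and $P$ with Eq.~(\ref{Fried}), we obtain the exact relation
\begin{equation}
\label{chi}
-\frac{d\chi}{d\lambda}=(d-2)\chi+\frac{(d-1)(d-2)}2A+Ak+(1-\epsilon_H)\big[\chi+(d-1)A\big].
\end{equation}
The kinetic energy of $\phi$ alone gives $Ak\ge(d-2)\chi^2/2$, while $\rho+P\ge0$ gives $2k\le(d-2)\epsilon_H$. During acceleration $\epsilon_H<1$, so that $|\chi|<\sqrt A$ and the last term in Eq.~(\ref{chi}) is positive. Hence
\begin{equation}
-\frac{d\chi}{d\lambda}>\frac{d-2}2\,\big[(\chi+1)^2+B^2\big].
\end{equation}
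Integrating over $-\sqrt A<\chi<\sqrt A$, we find that the $e$-fold number of any period of accelerated expansion obeys
\begin{equation}
\label{efold}
\Delta\ln a<\frac{2}{(d-2)B}\,\arctan\frac{2B}{(d-2)\sqrt A}.
\end{equation}
For $d=4$, the right-hand side is below $0.37$ for $n=1$, below $0.46$ for $n=2$ and below $0.57$ for all $n\le6$.

These numbers are larger than the estimates $0.227$ and $0.189$ of Ref.~\cite{BKP}, which were derived in asymptotic regions of moduli space. The second of these is in fact not an upper bound. To see this, take $d=4$, $n=2$, identical charges with $n_V<0$, equal radii and constant $\phi_\bot$. As $T/M\to0$, the ratio $(\rho+P)/\rho=\bar s/\ve$ tends to zero, so that $\epsilon_H\to k=\chi^2/2$. Eq.~(\ref{chi}) then yields periods of acceleration whose $e$-fold number approaches
\begin{equation}
\int_{-\sqrt2}^{\sqrt2}\frac{2\,d\chi}{(6-\chi^2)(\chi+4)}=\frac45\left[\frac2{\sqrt6}\,{\rm artanh}\frac1{\sqrt3}-\frac12\,{\rm artanh}\frac{\sqrt2}4\right]\simeq0.28 .
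\end{equation}
For $n=2$, the bound (\ref{efold}) is thus within a factor of two of the optimal one.

\section{Summary, limitations and open questions}

We have determined the late-time behavior of the cosmologies defined by Eqs.~(\ref{psi}) and (\ref{action}), in any dimension and for any number of orthogonal Scherk-Schwarz circles.
\begin{itemize}
\item A positive vacuum energy drives every expanding solution to the radiation-like power laws (\ref{radlike}).
\item For identical charges, the RDS exists if and only if $-\nu_*<n_V/n_T<0$. It is then linearly stable and attracts all expanding solutions.
\item Below this window, all the circles decompactify. For $n_V>0$, the universe always collapses.
\item For identical charges and $n\ge2$, the RDS becomes a saddle when the angles between the circles are dynamical.
\item No period of acceleration exceeds the bound (\ref{efold}).
\end{itemize}

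These are exact statements about the one-loop effective equations, with flat spatial sections, thermal equilibrium and frozen spectator moduli and Wilson lines. They describe the string theory only while the coupling is weak and the radii are well above the Hagedorn radius. For positive vacuum energy, all radii eventually grow and the $D$-dimensional dilaton converges, so the large-radius approximation improves with time. In {\em Case (c)}, the effective description breaks down before the singularity is reached.

Several questions remain open. We have not treated the borderline value $n_V=0$, nor derived the asymptotic form of the collapse; both are discussed for $n=1$ in Ref.~\cite{BKP}. When the charges differ from one circle to another, we have proved the power laws but not decided whether the ratios $R_i/R_0$ converge. Finally, we do not know the endpoint of the off-diagonal instability. A model that relies on the equal-radius RDS with $n\ge2$ must either project out the angles or stabilize them by other means.

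\end{document}
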